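# A short proof of local well-posedness for the free-boundary Euler equations at low regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Wang, Zhang, Zhao and Zheng that finite-depth gravity water waves with vorticity are locally well-posed in $H^\sigma$, $\sigma>n/2+1$, where $n$ is the dimension of the fluid. Solutions are constructed directly from the rough data by adding one dissipative term to the kinematic condition. One energy identity gives uniform bounds and continuity in time. Uniqueness follows from a relative energy. The energy identity also yields a break-down criterion.

## 1. Introduction

Let $d\ge1$, $n=d+1$, and $\Omega_t=\{(x,y)\in\mathbb R^d\times\mathbb R:-1<y<\eta(t,x)\}$. We study

$$
\begin{cases}
\partial_tv+v\cdot\nabla v+\nabla P=-e_n,\quad \operatorname{div}v=0&\text{in }\Omega_t,\\
\partial_t\eta=v\cdot(-\nabla\eta,1),\quad P=0&\text{on }y=\eta,\\
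v_n=0&\text{on }y=-1.
\end{cases}\tag{1}
$$

Fix a real number $\sigma>n/2+1$. A *solution* on $[0,T]$ is a solution of (1) for which $\eta,v$ are continuous, $\inf(1+\eta)>0$, and the norms $\|\eta\|_{H^\sigma}$, $\|v\|_{H^\sigma(\Omega_t)}$, $\|P+y\|_{H^1(\Omega_t)}$ are bounded. At each time the pressure is determined by

$$-\Delta P=\partial_iv_k\,\partial_kv_i,\qquad P|_{y=\eta}=0,\qquad \partial_yP|_{y=-1}=-1.\tag{2}$$

The Taylor coefficient is $a=-\partial_yP|_{y=\eta}$.

**Theorem A.** *Let $\eta_0\in H^\sigma(\mathbb R^d)$, and let $v_0\in H^\sigma(\Omega_0)$ be divergence-free and tangent to the bottom. Suppose that $1+\eta_0\ge c_0$ and $a|_{t=0}\ge c_0$ for some $c_0>0$. Then (1) has a unique solution on an interval $[0,T]$, where $T>0$ depends only on $d,\sigma,c_0$ and a bound for the norms of the data. It satisfies $\inf a>0$ and*
$$\eta\in C([0,T];H^\sigma(\mathbb R^d)),\qquad v\in C([0,T];H^\sigma(\Omega_t)).$$

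Continuity of $v$ is understood after flattening the domain, as in Section 3. With $\sigma=s+\frac12$, this is the main theorem of [WZZZ] (Theorem 1.1), in all dimensions and for the full range of $s$.

The proof also gives a continuation criterion. Write $(V,B)=v|_{y=\eta}$, and let $H$ be the mean curvature of the surface.

**Theorem B.** *Let $(\eta,v)$ be a solution on every $[0,T']$ with $T'<T<\infty$. Suppose that on $[0,T)$ we have $1+\eta\ge c_0$, $a\ge c_0$, $\|v\|_{W^{1,\infty}}\le L$, and one of the following:*

1. *$\|\eta\|_{C^{1,\alpha}}\le L$ for some $\alpha>\frac12$;*
2. *$\|H\|_{L^p}\le L$ for some $p\in(2d,\infty)$, and either $\|\nabla\eta\|_\infty\le L$ or $\|\nabla(V,B)\|_\infty\le L$.*

*Then $\|\eta\|_{H^\sigma}+\|v\|_{H^\sigma(\Omega_t)}$ is bounded in terms of its initial value, $L,T,c_0$ and the exponents. The solution extends past $T$.*

The criterion in [WZZZ] is stated for integer $\sigma$ and without the last condition in item 2. Its proof (§9.6 there) bounds the slope by using the Lipschitz norm of the trace $(V,B)$. A bound on $\nabla v$ alone gives only a Riccati inequality for the slope, and smooth waves can overturn [CCFGL]. I therefore state this condition explicitly and claim nothing without it.

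### Previous proofs

For irrotational flow, well-posedness is due to Wu [Wu] and, in finite depth, Lannes [La]. Alazard, Burq and Zuily [ABZ] treated low regularity. With vorticity, Christodoulou and Lindblad [CL] proved a priori estimates, and Lindblad [Li] and Coutand and Shkoller [CS] constructed regular solutions.

The range $\sigma>n/2+1$ was first reached in [WZZZ]. That proof paralinearizes the Dirichlet–Neumann operator, constructs smooth solutions of an enlarged system, identifies them with Euler flows, and then approximates rough data.

The most streamlined proof I know is that of Ifrim, Pineau, Tataru and Taylor [IPTT], written for bounded domains. It uses balanced elliptic estimates, regularization operators on moving domains, time discretization, and frequency envelopes. It also gives continuous dependence and a sharper continuation criterion, which are not addressed here.

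Aydin, Kukavica, Ożański and Tuffaha [AKOT] give a Lagrangian construction that needs extra regularity of the vorticity. Hao and Yang [HY] treat the more general MHD system on bounded domains for $n=3$ and $5/2<\sigma<4$. Both start from an existence theorem for smoother data.

### What is new

The contribution is the proof, which has three parts.

- **Construction.** In flattened coordinates we add $\varepsilon(1-\Delta_x)^{1/2}\eta$ to the kinematic equation. This supplies exactly the half derivative that a direct iteration loses, and it has a good sign in the energy. The data are never smoothed, and no existence theorem for a free-boundary problem is used.
- **Energy.** One identity, valid at the fractional regularity $H^\sigma$ itself, gives the uniform bounds, the continuity in time and Theorem B. The Dirichlet–Neumann operator does not appear.
- **Uniqueness.** Reflecting the pressure oddly across the surface reduces uniqueness to a relative energy computation, with no elliptic estimate for differences.

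Several ingredients are borrowed. The good unknown is Alinhac's [Al]. For its use with a smoothing change of variables see [La, MR, CaL]. The idea of Lemma 3 comes from [WZZZ, §9.3]. The relative energy is a variant of the distance functional of [IPTT], treated by the weak–strong method surveyed in [Wi]. The logarithmic argument follows [BKM] and [IPTT]. The only results quoted without proof are standard Sobolev calculus, classical linear elliptic and transport theory, and the Schauder–Tychonoff theorem.

## 2. Standard tools

Let $S=\mathbb R^d\times(-1,0)$, with coordinates $(x,z)$. We write $X=(X',X_n)$ for vectors and $f|_0$ for the trace at $z=0$. The norms of $H^r(S)$ and $H^r(\mathbb R^d)$ are $\|\cdot\|_r$ and $|\cdot|_r$, and $\|\cdot\|_\infty$ is the supremum norm. Put $\Lambda=(1-\Delta_x)^{1/2}$. Fix $\alpha\in(\frac12,1)$ with $\alpha<\sigma-\frac{n+1}2$. Then $\sigma>2$ and
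$$H^{\sigma-1/2}(S)\subset C^\alpha,\qquad H^{\sigma-1}(\mathbb R^d)\subset C^\alpha,\qquad H^{\sigma-1}(S)\subset C^{\alpha-1/2}.$$

Let $\mathsf E$ extend functions from $S$ to $\mathbb R^n$ by finite-order reflection and a cutoff in $z$. It commutes with $\Lambda$. For $r>1$ and $\theta>0$,

$$\|f\|_r\lesssim\|\partial_zf\|_{r-1}+\|\Lambda f\|_{r-1},\qquad \|\Lambda f\|_{r-1}\le\theta\|f\|_r+C_\theta\|\Lambda^rf\|_0.\tag{3}$$

The second inequality is Young's inequality for the Fourier transform of $\mathsf Ef$.

**Products** [BCD, Ch. 2]. For $r>0$,

$$\|fh\|_r\lesssim\|f\|_\infty\|h\|_r+\|h\|_\infty\|f\|_r,\tag{4a}$$
$$\|f\nabla h\|_r\lesssim\|f\|_\infty\|h\|_{r+1}+\|h\|_\infty\|f\|_{r+1},\tag{4b}$$
$$\|\nabla f\,\nabla h\|_r\lesssim\|f\|_{C^{1/2}}\|h\|_{r+3/2}+\|h\|_{C^{1/2}}\|f\|_{r+3/2}.\tag{4c}$$

These follow from Bony's decomposition after applying $\mathsf E$. We also use that $H^{\sigma-1}(S)$ multiplies $H^r(S)$ for $0\le r\le\sigma-1$, and that $\|F(f)\|_r\le C(\|f\|_\infty)\|f\|_r$ for smooth $F$ with $F(0)=0$.

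**Commutators.** Let $m$ be a Fourier multiplier of order $r>1$, meaning $|\partial^km(\xi)|\le C_k\langle\xi\rangle^{r-|k|}$. The constants below depend on $m$ only through the $C_k$. In any dimension, the Kato–Ponce estimate ([KP], [Ta, §3.6]) reads

$$|[m,f]h|_0\lesssim\|f\|_{W^{1,\infty}}|h|_{r-1}+|f|_r\|h\|_\infty.\tag{5}$$

Put $\Gamma(f,h)=m(fh)-f\,mh-h\,mf$. For $\mu\ge0$ and $\beta\in\{0,\frac12,1\}$, with $W^{1/2,\infty}=C^{1/2}$, we have

$$|\Gamma(f,h)|_\mu\lesssim\|f\|_{C^\alpha}|h|_{r+\mu-1/2}+\|h\|_{W^{\beta,\infty}}|f|_{r+\mu-\beta}.\tag{6}$$

Indeed, Bony's decomposition $fh=T_fh+T_hf+R(f,h)$ gives
$$\Gamma=([m,T_f]-T_{mf})h+([m,T_h]-T_{mh})f+mR(f,h)-R(mf,h)-R(f,mh).$$
By the standard paraproduct bounds [BCD, Me], the two operators in parentheses have orders $r-\alpha$ and $r-\beta$, with norms $O(\|f\|_{C^\alpha})$ and $O(\|h\|_{W^{\beta,\infty}})$. The remainder $R$ maps $C_*^{s_1}\times H^{s_2}$ to $H^{s_1+s_2}$ when $s_1+s_2>0$. Hence the last three terms are bounded in $H^{\mu+\alpha-1/2}$ by the first term on the right of (6).

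Off the diagonal, the kernel of $\Lambda^{1/2}$ is $O(|x-x'|^{-d-1/2})$. Since $\alpha>\frac12$, Schur's test and then duality give

$$|[\Lambda^{1/2},f]h|_0\lesssim\|f\|_{C^\alpha}|h|_0,\qquad |fh|_{\pm1/2}\lesssim\|f\|_{C^\alpha}|h|_{\pm1/2}.\tag{7}$$

On $S$ we apply (5)–(7) for each fixed $z$ and integrate.

**Transport.** Let $U\in L^\infty_tH^\sigma(S)$ be tangent to $\partial S$, and let $r\in\{\sigma-1,\sigma\}$. Given $f(0)\in H^r$ and $F\in L^1_tH^r$, the equation $\partial_tf+U\cdot\nabla f=F$ has a unique solution. It lies in $C_tH^r$, and

$$\|f(t)\|_r\le Ce^{C\int_0^t\|U\|_\sigma}\Big(\|f(0)\|_r+\int_0^t\|F\|_r\Big).\tag{8}$$

This is the whole-space result [BCD, Ch. 3] applied after extension, since the flow of $\mathsf EU$ preserves $S$.

## 3. The regularized system

### Flattening

For $\delta\in(0,1]$ put $\nabla_\delta=(\delta\nabla_x,\partial_z)$ and $\Delta_\delta=\nabla_\delta\cdot\nabla_\delta$. Let
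$$\psi=\mathcal H\eta:=\frac{\sinh((1+z)\delta|D_x|)}{\sinh(\delta|D_x|)}\,\eta .$$
Thus $\Delta_\delta\psi=0$, $\psi|_0=\eta$, and $\psi=0$ at the bottom. For $r\ge0$ we have $\|\mathcal H\eta\|_{r+1/2}\le C_\delta|\eta|_r$. Set
$$\Phi(x,z)=(x,z+\psi),\qquad J=1+\partial_z\psi,\qquad N=(-\nabla_x\psi,1).$$
The inequality $|\lambda\cosh((1+z)\lambda)/\sinh\lambda-1|\le\lambda$ gives $\|J-(1+\eta)\|_\infty\le C\delta|\eta|_\sigma$. So if $\inf(1+\eta)>0$ and $\delta$ is small, then $\inf J>0$ and $\Phi$ maps $S$ diffeomorphically onto the fluid domain.

Let $\nabla^\Phi$ be the pullback of the Euclidean gradient. The chain rule reads

$$\nabla f=\nabla^\Phi f+(\partial_n^\Phi f)\nabla\psi.\tag{9}$$

Thus $\nabla^\Phi=A\nabla$, where $A^{-1}X=X+X_n\nabla\psi$. With $\mathsf CX=JA^TX=(JX',X\cdot N)$ we have

$$J\operatorname{div}^\Phi X=\operatorname{div}(\mathsf CX),\qquad JX\cdot\nabla^\Phi f=\mathsf CX\cdot\nabla f.\tag{10}$$

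The norms $\|f\circ\Phi\|_r$ and $\|f\|_{H^r(\Omega)}$ are equivalent for $0\le r\le\sigma$. This holds for $r\le1$ because $\Phi$ is bi-Lipschitz, and then inductively by (9). Continuity of $v$ in Theorem A means $v\circ\Phi\in C_tH^\sigma(S)$. We prove it for every $\delta$ with $\inf J>0$.

Normal derivatives are recovered algebraically. For a vector field $X$, put $b=\partial_n^\Phi X=J^{-1}\partial_zX$. Since $\nabla^\Phi=(\nabla_x,0)+N\partial_n^\Phi$, the quantities $N\cdot b$ and $N_ib_j-N_jb_i$ equal $\operatorname{div}^\Phi X$ and $(\operatorname{curl}^\Phi X)_{ij}=\partial_i^\Phi X_j-\partial_j^\Phi X_i$, up to entries of $\nabla_xX$. Also $|N|^2b_j=N_j(N\cdot b)+N_i(N_ib_j-N_jb_i)$. Hence, for a smooth matrix function $\mathcal M$,

$$\partial_zX=\mathcal M(\nabla\psi)\,(\nabla_xX,\ \operatorname{div}^\Phi X,\ \operatorname{curl}^\Phi X).\tag{11}$$

### The system

Fix $\delta$ and $c>0$, and let $\varepsilon\in[0,1]$. A *state* is a pair $(\eta,u)\in H^\sigma(\mathbb R^d)\times H^\sigma(S)^n$ with $J\ge c$ and $u_n=0$ at the bottom. For a state define $V=u'|_0$ and

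$$U=\Big(u',\ \frac{u\cdot N-\mathcal H(u\cdot N|_0)}J\Big),\qquad w=u-\varepsilon(\Lambda\psi)e_n.\tag{12}$$

The field $U$ is tangent to $\partial S$. Define $q\in H^1(S)$ and $g=\nabla^\Phi q$ by

$$\operatorname{div}^\Phi g=-\partial_i^\Phi w_k\,\partial_k^\Phi u_i,\qquad q|_0=\eta,\qquad g_n|_{z=-1}=0,\tag{13}$$

and put $a=1-g_n|_0$. The function $q$ represents $P+y$. With $\mathcal D=\partial_t+U\cdot\nabla$, the system is

$$\boxed{\ \mathcal Du=-g,\qquad \partial_t\eta+\varepsilon\Lambda\eta=u\cdot N|_0.\ }\tag{$E_\varepsilon$}$$

A *solution* of $(E_\varepsilon)$ is a bounded family of states satisfying these equations, Lipschitz in time with values in $H^{\sigma-1}$, with $\operatorname{div}^\Phi u=0$ initially. If $\varepsilon>0$ we also require $\eta\in L^2_tH^{\sigma+1/2}$.

Applying $\mathcal H$ to the second equation gives $\mathcal D\Phi=w$. So in physical variables $\mathcal D$ is $\partial_t+w\cdot\nabla$, and

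$$[\mathcal D,\partial_i^\Phi]=-\partial_i^\Phi w_k\,\partial_k^\Phi.\tag{14}$$

By (13), $\mathcal D\operatorname{div}^\Phi u=0$, so $\operatorname{div}^\Phi u=0$ at all times. The vorticity $\omega=\operatorname{curl}^\Phi u$ satisfies

$$\mathcal D\omega_{ij}=\partial_j^\Phi w_k\,\partial_k^\Phi u_i-\partial_i^\Phi w_k\,\partial_k^\Phi u_j.\tag{15}$$

In particular, $(E_0)$ is equivalent to (1), with $u=v\circ\Phi$ and $q=(P+y)\circ\Phi$.

**Constants.** All constants may depend on $d,\sigma,\alpha,\delta,c$, but not on $\varepsilon$. Put
$$M=1+|\eta|_\sigma+\|u\|_\sigma,\qquad \nu=\varepsilon|\eta|_{\sigma+1/2}\quad(\nu=0\text{ if }\varepsilon=0).$$
We write $C_M$ for an increasing function of $M$. If $\varepsilon>0$, $K$ also means $C_M$. If $\varepsilon=0$, $K$ denotes an increasing function of
$$\|u\|_{W^{1,\infty}}+\|\nabla\psi\|_{C^\alpha}+\|g\|_{C^\alpha}.$$
The distinction matters only for Theorem B. For Theorem A one may read $K=C_M$ throughout. Note that $\|w\|_{\sigma-1/2}\lesssim M$ and $\|w-u\|_\sigma\lesssim\nu$.

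## 4. The pressure and the transport field

Let $G=JA^TA$. This uniformly elliptic matrix is a smooth function of $\nabla\psi$.

**Lemma 1.** *Let $r>n/2$, $\psi\in H^{r+1}$, $\nabla\psi\in C^\alpha$, $J\ge c$, $F\in H^r$ and $f\in H^{r-1}$. The variational solution of*
$$\operatorname{div}(G\nabla\phi+F)=f,\qquad \phi|_0=0,\qquad (G\nabla\phi+F)_n|_{z=-1}=0$$
*satisfies*

$$\|\nabla\phi\|_r\le K_1\big(\|F\|_r+\|f\|_{r-1}+\|\nabla\phi\|_\infty\|\psi\|_{r+1}\big),\tag{16}$$
$$\|\nabla\phi\|_r\le K_1(1+\|\psi\|_{r+1})^k\big(\|F\|_r+\|f\|_{r-1}\big).\tag{17}$$

*Here $k=k(r,n)$, and $K_1$ depends on $\psi$ only through $\|\nabla\psi\|_{C^\alpha}$.*

*Proof.* First let $\psi,F,f\in H^\infty$, so that $\phi\in H^\infty$. Let $\mathcal R$ be the bracket in (16), and put $Y=G\nabla\phi$. Testing with $\phi$ gives $\|\nabla\phi\|_0\le K_1(\|F\|_0+\|f\|_0)$. By (6) with $\mu=\beta=0$,
$$\|[\Lambda^r,G]\nabla\phi\|_0\le K_1\big(\|\Lambda^{r-1/2}\nabla\phi\|_0+\mathcal R\big).$$
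Test with $\Lambda^{2r}\phi$, use Poincaré's inequality, and absorb the term $\|\Lambda^{r-1/2}\nabla\phi\|_0$ by interpolation. This gives
$$\|\Lambda^r\nabla\phi\|_0+\|\Lambda^rY\|_0\le K_1\mathcal R.$$

Both $\nabla\phi$ and $Y$ are obtained from $Z=(\nabla_x\phi,Y_n)$ by multiplication by smooth matrix functions of $\nabla\psi$. Moreover
$$\partial_zZ=(\nabla_x\partial_z\phi,\ f-\operatorname{div}F-\operatorname{div}_xY').$$
So (4a) and the first part of (3) give
$$\|\nabla\phi\|_r+\|Y\|_r\le K_1\big(\|\Lambda\nabla\phi\|_{r-1}+\|\Lambda Y\|_{r-1}+\mathcal R\big).$$
The second part of (3) now yields (16). Estimate (17) follows from $\|\nabla\phi\|_\infty\lesssim\|\nabla\phi\|_0^{1-n/2r}\|\nabla\phi\|_r^{n/2r}$ and Young's inequality.

In general, approximate $\psi,F,f$ by smooth functions. The gradients of the solutions converge in $L^2$ and are bounded in $H^r$ by (17). So they converge in $L^\infty$, and both estimates pass to the limit. ∎

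**Lemma 2.** *For every state, $K\le C_M$ and $\|g\|_{\sigma-1/2}\le KM$. If $\eta\in H^{\sigma+1/2}$, then $\|g\|_\sigma\le C_M(1+|\eta|_{\sigma+1/2})$.*

*Proof.* Apply Lemma 1 with $\phi=q-\psi$, $F=G\nabla\psi$ and
$$f=-J\,\partial_i^\Phi u_k\,\partial_k^\Phi u_i+\varepsilon J\,\nabla^\Phi\Lambda\psi\cdot\partial_n^\Phi u.$$
By (4a), the first term is bounded in $H^{\sigma-1}$ both by $C_M$ and by $KM$. The second is bounded by $\varepsilon C_M$ in $H^{\sigma-3/2}$ and by $C_M\nu$ in $H^{\sigma-1}$. Estimate (17) with $r=\sigma-\frac12$ gives $\|g\|_{\sigma-1/2}\le C_M$, hence $K\le C_M$. Now use (16) with $r=\sigma-\frac12$ and with $r=\sigma$. ∎

The field $U$ is half a derivative smoother than (12) suggests.

**Lemma 3.** *For every state, $\|U\|_\sigma\le KM(1+\|U\|_{C^{1/2}})\le KM^2$.*

*Proof.* The maximum principle gives $\|U\|_\infty\le K$. Then (4a) and the trace theorem give $\|U\|_{\sigma-1/2}\le KM$. Apply $\Delta_\delta$ to $JU_n=u\cdot N-\mathcal H(u\cdot N|_0)$. Since $\Delta_\delta J=0$ and $\Delta_\delta N=0$,
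$$\Delta_\delta U_n=J^{-1}N_k\Delta_\delta u_k+2J^{-1}\nabla_\delta u_k\cdot\nabla_\delta N_k-2\nabla_\delta U_n\cdot\nabla_\delta\log J.$$
In $H^{\sigma-2}$, the first two terms are bounded by $KM$, by (4b). The last is bounded by $KM(1+\|U\|_{C^{1/2}})$, by (4c). Since $U_n=0$ on $\partial S$, constant-coefficient Dirichlet regularity finishes the proof. ∎

**Lemma 4.** *Suppose that $\varepsilon_j\to\varepsilon$ and that states $(\eta_j,u_j)$ with bounded $M$ converge locally uniformly to $(\eta,u)$. Then $U_j\to U$ and $g_j\to g$ locally uniformly.*

*Proof.* The functions $u_j$ and $\psi_j$ converge weakly in $H^\sigma$ and $H^{\sigma+1/2}$, hence locally in $C^1$. The sequences $U_j$ and $g_j$ are bounded in $H^{\sigma-1/2}$. Their weak limit points satisfy (12) and (13), which determine them uniquely. Local compactness gives the claim. ∎

**Lemma 5.** *For a solution of $(E_\varepsilon)$, let $\pi=\mathcal D(q-z-\psi)$ be the material derivative of the pressure. For some $k=k(\sigma,n)$ and almost every $t$,*
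$$\|\nabla\pi\|_{\sigma-1}+\|\mathcal Da\|_\infty\le KM^k(1+\nu).$$
*On the surface, $\mathcal D$ means $\partial_t+V\cdot\nabla_x$.*

*Proof.* The kinematic equation gives $\varepsilon|\partial_t\eta|_{\sigma-1/2}\le KM(1+\nu)$. Hence $\mathcal Dw=-g-\varepsilon(\mathcal D\Lambda\psi)e_n$ satisfies
$$\|\mathcal Dw\|_{\sigma-1}\le KM(1+\nu).$$
Also $\partial_tG$ and the time derivative of the source in (13) lie in $L^2_tL^2$, while $\nabla q$ is bounded. Difference quotients in the variational problem therefore give $\partial_tq\in L^2_tH^1$. So $\pi\in H^1$ for almost every $t$, and $\pi|_0=0$.

Put $X=\mathcal Dg$. By (13) and (14),

$$
\begin{aligned}
X&=\nabla^\Phi\pi-(g-e_n)_j\nabla^\Phi w_j,\\
\operatorname{div}^\Phi X&=2\,\partial_i^\Phi w_j\,\partial_j^\Phi g_i-\partial_i^\Phi(\mathcal Dw_j)\,\partial_j^\Phi u_i+2\,\partial_i^\Phi w_j\,\partial_j^\Phi w_l\,\partial_l^\Phi u_i.
\end{aligned}\tag{18}
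$$

In physical variables, reflect across the bottom, evenly for scalars and horizontal components and oddly for vertical components. The vertical components of $u,w,g,\mathcal Dw$ vanish at the bottom. So $u,w$ remain Lipschitz and $g,\mathcal Dw$ remain in $H^1$, and the computation of the divergence is valid in distributions in the doubled domain. This gives the weak boundary condition $X_n=0$ at the bottom.

We may thus apply (17) to $\pi$, with $r=\sigma-1$, $F=-\mathsf C\big((g-e_n)_j\nabla^\Phi w_j\big)$ and $f=J\operatorname{div}^\Phi X$. The product rules give
$$\|F\|_{\sigma-1}+\|f\|_{\sigma-2}\le KM^k(1+\nu).$$
In the cubic term we put one factor $\nabla w$ in $H^{\sigma-2}$, so that $\nu$ occurs only once. This bounds $\nabla\pi$ and $X$ in $H^{\sigma-1}$. Finally $\mathcal Da=-X_n|_0$. ∎

For a solution of $(E_\varepsilon)$ put
$$\mathcal B=1+\nu+\|U\|_{W^{1,\infty}}+\|\mathcal Da\|_\infty.$$
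Lemmas 3 and 5 give $\|U\|_\sigma\le K\mathcal BM$ and $\mathcal B\le C_M(1+\nu)$.

## 5. The energy estimate

Define
$$\mathcal E=\int_SJ\,\big|\Lambda^\sigma u-(\Lambda^\sigma\psi)\,\partial_n^\Phi u\big|^2+\int_{\mathbb R^d}a\,|\Lambda^\sigma\eta|^2.$$
If $a\ge c$ and $\operatorname{div}^\Phi u=0$, then

$$M\le K_0\big(1+\mathcal E^{1/2}+\|\omega\|_{\sigma-1}\big),\tag{19}$$

where $K_0$ depends only on a bound for $\|\nabla u\|_\infty+\|\nabla\psi\|_\infty$. Indeed, $\mathcal E$ controls $|\eta|_\sigma$ and then $\|\Lambda^\sigma u\|_0$. By (11) and (4a),
$$\|\partial_zu\|_{\sigma-1}\le K_0\big(\|\Lambda u\|_{\sigma-1}+\|\omega\|_{\sigma-1}+|\eta|_\sigma\big),$$
and (3) gives (19).

**Proposition 6.** *A solution of $(E_\varepsilon)$ with $a\ge c$ satisfies*

$$\mathcal E(t)+c\varepsilon\int_0^t|\eta|_{\sigma+1/2}^2\le\mathcal E(0)+\int_0^tC_M\qquad\text{if }\varepsilon>0,\tag{20}$$
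$$|\mathcal E(t_2)-\mathcal E(t_1)|\le\int_{t_1}^{t_2}K\mathcal BM^2\qquad\text{if }\varepsilon=0,\ t_1<t_2.\tag{21}$$

*Proof.* For $\kappa\in(0,1]$ let $m=\Lambda^\sigma e^{\kappa\Delta_x}$, and write $\dot f=mf$. These multipliers have order $\sigma$ uniformly in $\kappa$. Put
$$b=\partial_n^\Phi u,\qquad W=\dot u-\dot\psi\,b,\qquad Q=\dot q-\dot\psi\,g_n.$$
Then $Q|_0=a\dot\eta$. Since $m$ is smoothing in $x$, both $W$ and $Q$ lie in $H^1(S)$, and $W$ is Lipschitz in time with values in $L^2$. This justifies the integrations below.

*Step 1: the momentum equation.* We have $\mathcal Du=-g$ and $\mathcal D\psi=w_n-U_n$. By (5) and Lemma 3,
$$\|\mathcal D\dot u+\dot g\|_0+\|\mathcal D\dot\psi\|_0\le K\mathcal BM.$$
By (14), $\|\mathcal Db+\nabla^\Phi g_n\|_\infty\le K\mathcal B$. Thus $\mathcal DW=-\dot g+\dot\psi\nabla^\Phi g_n$ up to an error of size $K\mathcal BM$ in $L^2$.

Applying $m$ to the chain rule $\nabla q=g+g_n\nabla\psi$ gives

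$$\nabla Q=A^{-1}\dot g-\dot\psi\,\nabla g_n+\Gamma(\nabla\psi,g_n).\tag{22}$$

The last term is at most $KM$ in $L^2$, by Lemma 2 and (6) with $\mu=0$, $\beta=\frac12$. Multiplying (22) by $A$, we conclude that

$$\|\mathcal DW+\nabla^\Phi Q\|_0\le K\mathcal BM.\tag{23}$$

We also need

$$\|\Lambda^{-1/2}\nabla Q\|_0\le KM.\tag{24}$$

By (7) and Lemma 2, only the term $\dot\psi\nabla g_n$ in (22) requires comment. For horizontal derivatives, write $\dot\psi\nabla_xg=\nabla_x(g\dot\psi)-g\nabla_x\dot\psi$ and use (7) with $\|\Lambda^{1/2}\dot\psi\|_0\lesssim M$. The term $\dot\psi\,\partial_zg$ reduces to this one by (11) and (7), because $\operatorname{curl}^\Phi g=0$ and
$$\|\dot\psi\operatorname{div}^\Phi g\|_0\le KM.$$
For $\varepsilon=0$ this last bound follows from $\|\operatorname{div}^\Phi g\|_\infty\le K$. For $\varepsilon>0$ it follows from $\dot\psi\in H^{1/2}$, $\operatorname{div}^\Phi g\in H^{\sigma-3/2}$, and the embeddings $H^{1/2}\subset L^{2n/(n-1)}$, $H^{\sigma-3/2}\subset L^{2n}$.

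*Step 2: incompressibility.* Since $\mathsf Cu=u+(u'\partial_z\psi,\,-u'\cdot\nabla_x\psi)$, we have
$$m(\mathsf Cu)=\mathsf C\dot u+(u'\partial_z\dot\psi,\,-u'\cdot\nabla_x\dot\psi)+\rho,$$
where $\rho$ consists of terms $\pm\Gamma(\partial_i\psi,u_j)$. By (6) with $\mu=\frac12$, $\beta=1$,

$$\|\Lambda^{1/2}\rho\|_0\le KM.\tag{25}$$

The condition $\operatorname{div}^\Phi u=0$ gives $\mathsf Cb=(\partial_zu',\,-\operatorname{div}_xu')$. Therefore
$$\mathsf CW+\rho=m(\mathsf Cu)+\big(-\partial_z(\dot\psi u'),\ \operatorname{div}_x(\dot\psi u')\big).$$
Both fields on the right are divergence-free and tangent to the bottom. At the top, $(\mathsf Cu)_n=\partial_t\eta+\varepsilon\Lambda\eta$. So (10) and the divergence theorem give

$$\int_SJW\cdot\nabla^\Phi Q=\int_{\mathbb R^d}a\dot\eta\,\big(\partial_t\dot\eta+\varepsilon\Lambda\dot\eta+\operatorname{div}(V\dot\eta)\big)-\int_S\rho\cdot\nabla Q.\tag{26}$$

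*Step 3: the identity.* Let $\mathcal E_\kappa=\int_SJ|W|^2+\int_{\mathbb R^d} a\dot\eta^2$. The transport formula $\frac d{dt}\int_SJf=\int_SJ(\mathcal Df+f\operatorname{div}^\Phi w)$ and (26) give

$$
\begin{aligned}
\frac{d\mathcal E_\kappa}{dt}+2\varepsilon\int_{\mathbb R^d}a\dot\eta\,\Lambda\dot\eta
={}&2\int_SJW\cdot(\mathcal DW+\nabla^\Phi Q)+2\int_S\rho\cdot\nabla Q\\
&+\int_SJ|W|^2\operatorname{div}^\Phi w+\int_{\mathbb R^d}(\mathcal Da-a\operatorname{div}V)\,\dot\eta^2.
\end{aligned}
$$

By (23)–(25), the right side is at most $K\mathcal BM^2$ in absolute value. If $\varepsilon=0$, integrate and let $\kappa\to0$ to get (21).

If $\varepsilon>0$, then (7) and $a\ge c$ give $2\int a\dot\eta\Lambda\dot\eta\ge\frac32c|\dot\eta|_{1/2}^2-C_M$. Also
$$K\mathcal BM^2\le C_M(1+\nu)\le C_M+\tfrac12c\varepsilon|\eta|_{\sigma+1/2}^2.$$
Integrate and let $\kappa\to0$ to get (20). ∎

## 6. Existence and continuity in time

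### Fixed $\varepsilon>0$

**Lemma 7.** *Let $(\eta_0,u_0)$ be a state with $J\ge2c$ and $\operatorname{div}^\Phi u_0=0$. Then $(E_\varepsilon)$ has a solution with these data, continuous in $H^\sigma$, on an interval whose length depends only on $\varepsilon$ and a bound for $M(0)$.*

*Proof.* Let $\mathcal K$ be the set of pairs $(\eta,u)$ on $[0,\tau]$ with the given initial value, with $u_n=0$ at the bottom, and with
$$\sup_tM+\|\eta\|_{L^2_tH^{\sigma+1/2}}\le R,\qquad |\partial_t\eta|_{\sigma-1}+\|\partial_tu\|_{\sigma-1}\le R'.$$
This set is convex. By Arzelà–Ascoli it is compact for locally uniform convergence. For large $R,R'$ it contains $(e^{-t\Lambda}\eta_0,u_0)$. For small $\tau$ its elements satisfy $J\ge c$, by interpolation.

Given $(\eta,u)\in\mathcal K$, solve the linear equations
$$\partial_tu^*+U\cdot\nabla u^*=-g,\qquad \partial_t\eta^*+V\cdot\nabla\eta^*+\varepsilon\Lambda\eta^*=u_n|_0$$
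with the same initial value. By (8) and Lemmas 2 and 3, $u^*\in C_tH^\sigma$ and
$$\|u^*\|_\sigma\le Ce^{C_R\tau}\big(\|u_0\|_\sigma+C_R\sqrt\tau\big).$$
At the bottom $g_n=0$, so $u_n^*=0$ there.

For the second equation write
$$\Lambda^\sigma(V\cdot\nabla\eta^*)=V\cdot\nabla\Lambda^\sigma\eta^*+\Lambda^\sigma V\cdot\nabla\eta^*+\Gamma(\partial_i\eta^*,V_i).$$
By (7) and (6), the last two terms are bounded in $H^{-1/2}$ by $C_R|\eta^*|_\sigma$. The source $u_n|_0$ is bounded in $H^{\sigma-1/2}$. Hence
$$\frac d{dt}|\eta^*|_\sigma^2+\varepsilon|\eta^*|_{\sigma+1/2}^2\le\varepsilon^{-1}C_R\big(1+|\eta^*|_\sigma^2\big).$$
Fourier truncation and this estimate produce a solution in $L^2_tH^{\sigma+1/2}\cap H^1_tH^{\sigma-1/2}\subset C_tH^\sigma$. It is unique by the $L^2$ estimate.

The equations bound $|\partial_t\eta^*|_{\sigma-1}+\|\partial_tu^*\|_{\sigma-1}$ in terms of $R$. Choose $R$ large, then $R'$ large, then $\tau$ small. The map $(\eta,u)\mapsto(\eta^*,u^*)$ then sends $\mathcal K$ into itself. It is continuous: by Lemma 4, any limit point of the images of a convergent sequence solves the limiting linear equations, whose solution is unique. The Schauder–Tychonoff theorem gives a fixed point. ∎

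### The limit $\varepsilon\to0$

Take the data of Theorem A. Choose $\delta$ and $c$ so that initially $J\ge2c$ and $a\ge2c$ for all small $\varepsilon$. This is possible because, by the proof of Lemma 2, $a(0)$ differs from its value at $\varepsilon=0$ by $O(\varepsilon)$.

Let $\ell_0$ be the initial value of $\|\nabla u\|_\infty+\|\nabla\psi\|_\infty$, and let $M_1>M(0)$. Repeated use of Lemma 7, with $c/2$ in place of $c$, continues a solution as long as $t\le1$ and

$$M\le M_1,\qquad J\ge c,\qquad a\ge c,\qquad \|\nabla u\|_\infty+\|\nabla\psi\|_\infty\le\ell_0+1.\tag{27}$$

While (27) holds, (20) and the Cauchy–Schwarz inequality give
$$\mathcal E(t)\le\mathcal E(0)+C_{M_1}t,\qquad \int_0^t\nu\le C_{M_1}\sqrt t.$$
By (15), $\|\mathcal D\omega\|_{\sigma-1}\le C_{M_1}(1+\nu)$. So (8) gives
$$\|\omega(t)\|_{\sigma-1}\le C\|\omega(0)\|_{\sigma-1}+C_{M_1}\sqrt t.$$
Now (19) yields $M(t)\le M_0+C_{M_1}\sqrt t$, where $M_0$ is independent of $M_1$ and $\varepsilon$. Take $M_1=M_0+1$.

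Along the flow of $V$, the coefficient $a$ changes by at most $\int_0^t\mathcal B\le C_{M_1}\sqrt t$. By interpolation with the bounds on the time derivatives, $\nabla u$ and $\nabla\psi$ change in $L^\infty$ by at most $C_{M_1}t^\theta$ for some $\theta>0$. Hence none of the inequalities in (27) can become an equality before a time $T>0$ that is independent of $\varepsilon$. This time has the dependence stated in Theorem A.

By Arzelà–Ascoli, a sequence of these solutions with $\varepsilon\to0$ converges locally uniformly on $[0,T]$. By Lemma 4, the limit solves $(E_0)$ and satisfies (27). This proves existence.

### Continuity

Consider any solution of $(E_0)$ with $a\ge c$. It is weakly continuous in $H^\sigma$ and strongly continuous in every lower norm. Thus $J$ and $\partial_n^\Phi u$ are continuous in $L^\infty$. So is $a$, because it is bounded in $C^\alpha$ and $\mathcal Da$ is bounded. The pair
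$$\Big(\sqrt J\,\big(\Lambda^\sigma u-(\Lambda^\sigma\psi)\partial_n^\Phi u\big),\ \sqrt a\,\Lambda^\sigma\eta\Big)$$
is therefore weakly continuous in $L^2$. Its norm is continuous by (21), so it is strongly continuous. Hence $\eta\in C_tH^\sigma$ and $\Lambda^\sigma u\in C_tL^2$.

By (15) and transport theory, $\omega\in C_tH^{\sigma-1}$. Subtracting (11) at two times gives
$$\|\partial_z(u(t)-u(t'))\|_{\sigma-1}\le C\|\Lambda(u(t)-u(t'))\|_{\sigma-1}+o(1)\qquad(t'\to t).$$
By (3), $u\in C_tH^\sigma$.

## 7. Uniqueness

We work in physical variables. Let $(\bar\eta,\bar v,\bar P)$ be the solution just constructed, and let $(\eta,v,P)$ be any solution with the same data. Write $D=\partial_t+v\cdot\nabla$, $\bar D=\partial_t+\bar v\cdot\nabla$, and $\zeta=y-\bar\eta(t,x)$. By Lemmas 2 and 5, $\nabla P$ and $\nabla\bar P$ are bounded in $C^{1/2}$, and $|\bar D\bar P|\le C|\zeta|$.

Extend the barred solution to a thin layer $0<\zeta\le\zeta_0$ by
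$$\bar v(t,x,y)=\bar v(t,x,\bar\eta),\qquad \bar P(t,x,y)=-\bar P(t,x,y^*),\qquad y^*=2\bar\eta-y.$$
Both extensions are Lipschitz in $(t,x,y)$. Put $\mathcal R=\bar D\bar v+\nabla\bar P+e_n$, which vanishes for $\zeta<0$. We claim that, for small $\zeta_0$,

$$|\mathcal R|\le C|\zeta|^{1/2},\qquad |\bar D\bar P|\le C|\zeta|,\qquad \partial_y\bar P\le-c/2\qquad\text{when }|\zeta|\le\zeta_0.\tag{28}$$

For $\zeta<0$ this follows from the bounds above and the Taylor condition. Let $\zeta>0$, and put $\bar N=(-\nabla\bar\eta,1)$. Then
$$\nabla\bar P(y)=-\nabla\bar P(y^*)+2\,\partial_y\bar P(y^*)\,\bar N.$$
On the surface $\nabla\bar P=(\partial_y\bar P)\bar N$, so $\nabla\bar P(y)=\nabla\bar P(\bar\eta)+O(\zeta^{1/2})$. Also $\bar D\bar v(y)=-\nabla\bar P(\bar\eta)-e_n$. This proves the first and third bounds. The kinematic condition gives $\bar Dy^*=\bar v_n(\bar\eta)$, so
$$\bar D\bar P(y)=-(\bar D\bar P)(y^*)+\big(\bar v(y^*)-\bar v(\bar\eta)\big)\cdot\nabla\bar P(y^*)=O(\zeta).$$
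This proves (28).

As long as $\|\eta-\bar\eta\|_\infty\le\zeta_0$, put $X=v-\bar v$ on $\Omega_t$ and define
$$I_1=\frac12\int_{\Omega_t}|X|^2,\qquad I_2=-\int_{\mathbb R^d}\int_{\bar\eta}^{\eta}\bar P\,dy\,dx\ \ge\ \frac c4|\eta-\bar\eta|_0^2.$$
We have $DX=-\nabla(P-\bar P)-\mathcal R-X\cdot\nabla\bar v$. With $N=(-\nabla\eta,1)$, integration by parts gives
$$I_1'=\int_{\mathbb R^d}(\bar P\,X\cdot N)|_{y=\eta}\,dx-\int_{\Omega_t}\Big((P-\bar P)\operatorname{div}\bar v+\mathcal R\cdot X+(X\cdot\nabla\bar v)\cdot X\Big).$$
Next use $\partial_t\eta=v\cdot N$, and apply the divergence theorem to $\bar P\bar v$ between the two surfaces. This gives
$$I_2'=-\int_{\mathbb R^d}(\bar P\,X\cdot N)|_{y=\eta}\,dx-\int_{\mathbb R^d}\int_{\bar\eta}^{\eta}\big(\bar D\bar P+\bar P\operatorname{div}\bar v\big)\,dy\,dx.$$

The boundary terms cancel in the sum. In $\Omega_t$, the bounded functions $\operatorname{div}\bar v$ and $\mathcal R$ vanish outside $\{\bar\eta<y<\eta\}$. In that region $|P|+|\bar P|\le C|\eta-\bar\eta|$. By (28), $\int_{\Omega_t}|\mathcal R|^2\le C|\eta-\bar\eta|_0^2$, and the integral of $\bar D\bar P$ obeys the same bound. Hence
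$$(I_1+I_2)'\le C(I_1+I_2).$$
Both terms vanish initially, so they remain zero. By continuity, the condition $\|\eta-\bar\eta\|_\infty\le\zeta_0$ never fails. This completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

In this section $\varepsilon=0$. Constants may depend on $L,T,c_0$ and the initial norms. We show that $K$ stays bounded and that $\mathcal B\le K\log(2M)$.

**Reduction to case 1.** The equations
$$\mathcal D\eta=B,\qquad \mathcal D\partial_i\eta=\partial_iB-\partial_iV\cdot\nabla\eta$$
show that $\|\eta\|_{W^{1,\infty}}$ is bounded in case 2. The mean curvature equation $a_{ij}(\nabla\eta)\partial_i\partial_j\eta=H$ is then uniformly elliptic, and $\partial_j(a_{ij}\partial_i\partial_l\eta)=\partial_lH$. The De Giorgi–Nash estimate [GT, Theorem 8.24] gives a Hölder bound for $\nabla\eta$. Interior $W^{2,p}$ regularity [GT, Ch. 9] then bounds $\eta$ in $C^{1,1-d/p}$. (For $d=1$ this is immediate.) So case 1 holds. We decrease $\alpha$ if necessary so that it is as in Section 2.

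**Lemma 8.** *Let $O=\{\eta_-(x)<y<\eta_+(x)\}$, with $\eta_\pm$ bounded in $C^{1,\alpha}$ and $\inf(\eta_+-\eta_-)>0$. Let $\phi$ be bounded and continuous on $\overline O$, with $\phi=0$ on $\partial O$ and $\Delta\phi=\operatorname{div}F+f$. Then*

$$\|\phi\|_{C^{1,\alpha}}\lesssim\|F\|_{C^\alpha}+\|f\|_\infty.\tag{29}$$

*At points within distance $\ell\le1$ of $\partial O$,*

$$|\phi|\lesssim(\|F\|_\infty+\|f\|_\infty)\,\ell\log(2/\ell).\tag{30}$$

*The constants depend only on the stated bounds for $O$.*

*Proof.* Normalize $\|F\|_\infty+\|f\|_\infty=1$. Let $\Psi=(\Delta-1)^{-1}\operatorname{div}(1_OF)$ on $\mathbb R^n$, with Littlewood–Paley pieces $\Psi_j$, $j\ge0$. Then
$$\|\Psi_j\|_\infty\lesssim2^{-j},\qquad \|\Psi_j\|_{C^{1,\alpha}}\lesssim2^{j\alpha}.$$
Since $\Delta(\phi-\Psi)=f-\Psi$, the maximum principle for bounded functions in a slab gives $\|\phi\|_\infty\lesssim1$. The local $C^{1,\alpha}$ Schauder estimates [GT, §8.11] give (29).

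Let $\phi_j$ be $\Psi_j$ minus the bounded harmonic function in $O$ with the same boundary values. By the maximum principle and (29), $\phi_j$ obeys the same two bounds as $\Psi_j$. Interpolation gives $\|\nabla\phi_j\|_\infty\lesssim1$. So $|\phi_j|\lesssim\min(\ell,2^{-j})$ at the points in question. The function $\phi-\sum_j\phi_j$ vanishes on $\partial O$ and has Laplacian $f-\Psi$, so it is $O(\ell)$ by (29). Summing over $j$ gives (30). ∎

**Step 1: $K$ is bounded.** After the rescaling $x=\delta x'$, the function $\psi-(1+z)\eta$ satisfies the hypotheses of Lemma 8 in $S$, with $f=0$ and $\|F\|_{C^\alpha}\lesssim\delta L$. So a fixed small $\delta$ gives $J\ge c_0/2$ and a bound for $\|\nabla\psi\|_{C^\alpha}$ on $[0,T)$.

Let $O$ be the fluid domain doubled across the bottom. By (2), we may apply (29) to the even extension of $P+y-\eta(x)$, with $F=(-\nabla\eta,0)$ and $f$ bounded. This bounds $\|g\|_{C^\alpha}$. Hence $K$ is bounded on $[0,T)$.

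**Step 2: the function $\pi$.** Read (18) in physical variables in $O$. Since $w=v$ and $\operatorname{div}v=0$, its second line becomes
$$\operatorname{div}X=3\operatorname{div}(g\cdot\nabla v)+2\operatorname{tr}(\nabla v)^3.$$
Thus $\Delta\pi=\operatorname{div}F+f$ with $\|F\|_\infty+\|f\|_\infty\le K$. By (30), in $S$ we have

$$|\pi|\le K|z|\log(2/|z|).\tag{31}$$

**Step 3: the field $U$.** Fix $X_0=(x_0,z_0)\in S$, put $\ell=|z_0|$, and let
$$\phi=u_n-(u'-V(x_0))\cdot\nabla_x\psi.$$
Since $\mathcal H\nabla\eta=\nabla_x\psi$, we have $JU_n=\phi-\mathcal H(\phi|_0)$. Functions of the form $\mathcal Hf$ extend across the bottom by odd reflection. Interior estimates for harmonic functions therefore give $|\nabla^2\psi|\le K/|z|$, and so $|\nabla\phi(X_0)|\le K$.

The function $f=\phi|_0-\phi(x_0,0)$ satisfies $|f|\le K\min(1,|x-x_0|)$. By the maximum principle, $|\mathcal Hf|$ is at most the half-space Poisson integral of $|f|$ for $\Delta_\delta$. So $|\mathcal Hf|\le K\ell\log(2/\ell)$ within distance $\ell/2$ of $X_0$, and $|\nabla\mathcal Hf(X_0)|\le K\log(2/\ell)$.

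As $\mathcal H1=1+z$, we have shown that $|\nabla(JU_n)|\le K\log(2/|z|)$. Integrating from $z=0$ gives $|U_n|\le K|z|\log(2/|z|)$. Together with $|\nabla J|\le K/|z|$, this yields

$$|\nabla U|\le K\log(2/|z|).\tag{32}$$

**Step 4: conclusion.** By Lemmas 3 and 5, $\nabla U$ and $\nabla\pi$ are bounded by $KM^k$ in $C^{\alpha-1/2}$. Combining this with (31) and (32) gives, for every $\ell\in(0,1]$,
$$\|\nabla U\|_\infty+\big\|\partial_z\pi|_0\big\|_\infty\le K\log(2/\ell)+KM^k\ell^{\alpha-1/2}.$$
Choose $\ell$ so that $M^k\ell^{\alpha-1/2}=1$. By the first line of (18), $|\mathcal Da|\le K(1+|\partial_z\pi|)$ at $z=0$. Hence $\mathcal B\le K\log(2M)$.

Let $\tilde\omega$ solve $(\partial_t+\mathsf EU\cdot\nabla)\tilde\omega=\mathsf E\mathcal D\omega$ on $\mathbb R^n$, with initial value $\mathsf E\omega(0)$. It extends $\omega$, and $\|\tilde\omega\|_\infty\le K$ by (15). Write the transport term as $\operatorname{div}(\tilde\omega\,\mathsf EU)-\tilde\omega\operatorname{div}\mathsf EU$, and apply (5) with $m=(1-\Delta)^{(\sigma-1)/2}\partial_i$. Together with (4a), this gives
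$$\frac d{dt}\|\tilde\omega\|_{H^{\sigma-1}}\lesssim\mathcal B\|\tilde\omega\|_{H^{\sigma-1}}+\|\tilde\omega\|_\infty\|U\|_\sigma+\|\mathcal D\omega\|_{\sigma-1}\le K\mathcal B\big(\|\tilde\omega\|_{H^{\sigma-1}}+M\big).$$

Put $Y=2+\mathcal E+\|\tilde\omega\|_{H^{\sigma-1}}^2$. By (19), $M^2\le KY$. With (21) we obtain
$$Y(t)\le Y(0)+K\int_0^tY\log Y.$$
So $Y$, and hence $M$, is bounded on $[0,T)$. Applying Theorem A at a time close to $T$ extends the solution past $T$. ∎
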